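\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rind}{rind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mk}{\mathbb{M}_k}
\newcommand{\sT}{\mathsf{T}}

\title{\bf A Short Proof of the Index Defect Formula for Manifolds
with a Covering on the Boundary}
\author{Claude}
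\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Savin--Sternin formula for the index defect of
the Atiyah--Patodi--Singer problem on a manifold whose boundary is a finite
covering. Both sides of the formula are expressed through the index of a single
Fredholm operator. The proof uses no index theorem, and the covering need not
be regular.
\end{abstract}

\section*{Introduction}

The subject of this note is the spectral boundary value problem $(D,\Pi_+)$ of
Atiyah, Patodi, and Singer \cite{APS1} on a compact manifold $M$ whose boundary
is an $n$-sheeted covering $\pi:\partial M\to X$. The operator $D$ is lifted
from the base near the boundary, so that its tangential operator $A$ is the
lift of an operator $A_0$ on $X$.

\textbf{1. The index defect formula.} For regular coverings, Savin and Sternin
\cite[Theorem 5.1]{SaSt1} (see also \cite{SaSt2}) proved that
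\begin{equation}\label{main}
\ind(D,\Pi_+)+\eta(A)-n\eta(A_0)\equiv
\bigl\langle[\sigma(D)],[\widetilde{\pi_!1}]\bigr\rangle \pmod{n\Z}.
\end{equation}
On the right, the class of the principal symbol is paired with a $K$-theory
element with coefficients in $\Q/n\Z$ that comes from the covering. If the
covering is trivial, the $\eta$-invariants cancel and the left-hand side is the
mod $n$ index of Freed and Melrose \cite{FrMe}.

The proof in \cite{SaSt1} passes through a family of non-local elliptic
boundary value problems. Its symbol is found by an order reduction theorem for
such problems. Its index is found by the index formula for trivialized flat
bundles \cite{APS3}, and an extra term is removed with the help of Atiyah's
results on the $K$-theory of classifying spaces \cite{Ati}. We shall need none
of these tools.

\textbf{2. The present proof.} Trivialize a multiple $N\pi_!1$ of the flat
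bundle associated with the covering. The trivialization turns $nN$ copies of
the spectral projection of $A_0$ into a boundary condition $P$ for the sum $ND$
of $N$ copies of $D$. We show that
\[
\ind(D,\Pi_+)+\eta(A)-n\eta(A_0)=\frac1N\ind(ND,P)\equiv
\bigl\langle[\sigma(D)],[\widetilde{\pi_!1}]\bigr\rangle \pmod{n\Z}.
\]
The two sides of the equality differ by a local quantity. It can therefore be
computed on a finite covering of $X$ that trivializes the flat bundle, and
there it is the index of a Toeplitz operator with null-homotopic symbol. The
congruence holds because $P$ commutes with constant matrices, which allows us to
undo the rotation by which the pairing is defined.

\textbf{3. Sources of the argument.} The plan of realizing the invariant as an
index, the relative index on the boundary, and the choice of a trivialization
on the classifying space are taken from \cite{SaSt1}. Antonini, Azzali, and
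Skandalis \cite{AAS} study relative $\eta$-invariants by trivializing a flat
bundle on its frame bundle and using spectral flow in von Neumann algebras (see
also \cite{Wil}); Section~\ref{s2} is a finite-group counterpart of their idea.
Section~\ref{s3} uses the bounded transform of Baaj and Julg \cite{BaJu}, which
Baum, Douglas, and Taylor \cite{BDT} applied to boundary value problems. For
trivial coverings, operator algebra proofs of the Freed--Melrose theorem were
given by Higson \cite{Hig} and Rosenberg \cite{Ros}. The observation that $D$
almost commutes with matrix functions on the collar appears in \cite{Ros} and
\cite[Sec.~7]{SaSt1}.

Section~\ref{s1} defines the two sides of \eqref{main} and lists the analytic
facts that we quote. Section~\ref{s2} computes the left-hand side.
Section~\ref{s3} computes the right-hand side and concludes the proof.
Section~\ref{s4} gives two consequences and an example.

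\section{The invariant and the pairing}\label{s1}

\textbf{1. Operators lifted from the base.} Let $\pi:\partial M\to X$ be any
$n$-sheeted covering of a closed manifold. Denote by $V=\pi_!1$ the flat
Hermitian bundle whose fiber at $x$ is the space of functions on $\pi^{-1}(x)$.
Sections of $\pi^*E_0$ on $\partial M$ are identified with sections of
$E_0\otimes V$ on $X$. We make the same identification on a collar of
$\partial M$ with normal coordinate $t\geq0$.

Let $D:C^\infty(M,E)\to C^\infty(M,F)$ be a first-order elliptic differential
operator.

\begin{assumption}\label{as}
On the collar, $E$ and $F$ are pullbacks of bundles $E_0$ and $F_0$ on $X$, and
$D$ is the lift of $D_0=\Gamma(\partial/\partial t+A_0)$. Here $\Gamma$ is a
bundle isomorphism and $A_0$ is a self-adjoint elliptic operator on $X$.
\end{assumption}

On the collar we use metrics and densities lifted from the base, chosen so that
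$\Gamma$ is unitary. For a self-adjoint elliptic operator $B$, let $\Pi_+(B)$
be its non-negative spectral projection, and let
$\eta(B)=\frac12(\eta_B(0)+\dim\ker B)$ be its reduced $\eta$-invariant. Put
$A=\pi^*A_0$ and $\Pi_+=\Pi_+(A)$. The spectral problem
\[
(D,\Pi_+):H^1(M,E)\longrightarrow L^2(M,F)\oplus\Pi_+H^{1/2}(\partial M,E),
\quad u\mapsto(Du,\Pi_+u|_{\partial M}),
\]
is Fredholm \cite{APS1}. The invariant to be computed is
\[
\widetilde{\ind}\,D=\ind(D,\Pi_+)+\eta(A)-n\eta(A_0)\in\R/n\Z.
\]

\textbf{2. The pairing.} We recall the definitions of \cite[Sec.~5]{SaSt1}. The
space $\overline{T^*M}^\pi$ is obtained from $T^*M$ by identifying covectors
over $\partial M$ that have the same image in $T^*X\times\R$. The class
$[\sigma(D)]\in K(\overline{T^*M}^\pi)$ is represented by the unitary symbol
$\sigma=\sigma(D)(\sigma(D)^*\sigma(D))^{-1/2}$.

Let $k=nN$, and let $\Mk=S^1\cup_k D^2$ be the Moore space. Fix a line bundle
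$\varepsilon$ such that $[\varepsilon]-1$ generates
$\widetilde K(\Mk)\simeq\Z_k$, and a trivialization
$\rho:\C^k\otimes\varepsilon\to\C^k$. One passes to the coefficients $\Q/n\Z$
by the embeddings
\begin{equation}\label{emb}
\widetilde K(\Mk)\subset\Q/n\Z,\qquad j([\varepsilon]-1)\mapsto j/N.
\end{equation}

Let $\mathcal A_{M,\pi}$ be the mapping cone of the restriction homomorphism
$C(M)\to C(X,\End V)$. Elements of $K_0(\mathcal A_{M,\pi},\Z_k)$ are
represented by families of triples $(L,L',\tau)$ parametrized by $\Mk$, where
$L,L'$ are bundles on $M$ and
$\tau:\pi_!(L|_{\partial M})\to\pi_!(L'|_{\partial M})$ is an isomorphism.

Choose a smooth function $\theta=\theta(t)$ with values in $[0,\pi/2]$ that is
compactly supported in the collar and equals $\pi/2$ near $\partial M$. The
product of $\sigma$ with the triple is the non-local elliptic
symbol\footnote{In \cite{SaSt1} it is written on the collar as
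$\diag(\sigma,1)R\diag(1,\sigma^{-1})R^{-1}$, where $R$ is the rotation through
$\theta$ and $\tau$ is used as an identification. The first three factors give
\eqref{prod}. The last is an invertible multiplication operator and does not
affect the index.}
\begin{equation}\label{prod}
\begin{pmatrix}
\cos\theta\;\sigma\otimes1_L&\sin\theta\;\tau^{-1}\\
-\sin\theta\;\tau&\cos\theta\;\sigma^{-1}\otimes1_{L'}
\end{pmatrix}.
\end{equation}
Its off-diagonal entries act on $L^2$-sections as bundle maps on the base of
the collar. Replace the diagonal entries by zero-order pseudodifferential
operators with these symbols and with kernels compactly supported in the
interior of $M$. This gives a family of Fredholm operators in $L^2$. By
definition, the \emph{pairing} $\langle[\sigma(D)],[L,L',\tau]\rangle$ is the
index of this family, regarded as an element of $\Q/n\Z$ via \eqref{emb}.

\textbf{3. The element defined by the covering.} A trivialization
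$\alpha:NV\to\C^k$ defines the element
$[N,1,\alpha]\in K_0(\mathcal A_{M,\pi},\Q/n\Z)$ represented by
\begin{equation}\label{triple}
L=\C^N\otimes\varepsilon,\qquad L'=\C^N,\qquad
\tau=\alpha^{-1}\rho\,(\alpha\otimes1_\varepsilon).
\end{equation}
Homotopic trivializations give the same element, so we take all trivializations
of flat bundles to be smooth and unitary.

Write $V=Z\times_G\C^n$, where $p:Z\to X$ is a principal covering with finite
group $G$ acting on $\C^n$ by permutations. If $\pi$ is regular, take $p=\pi$.
In general, one can take $G=S_n$ and let $Z$ be the space of orderings of the
fibers of $\pi$. Let $q:EG_m\to BG_m$ be a principal $G$-covering of closed
manifolds with $m$-connected total space, and let $f:X\to BG_m$ induce $p$.
Such a map exists whenever $m\geq\dim X$. The bundle
$\gamma=EG_m\times_G\C^n$ is flat. Hence $[\gamma]-n$ has finite order in
$K(BG_m)$, and some multiple $N\gamma$ has a trivialization $\alpha'$.

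\begin{definition}\label{univ}
The trivialization $\alpha=f^*\alpha'$ of $NV$ is \emph{universal} if
$m\geq\dim X$ or if $f^*K^1(BG_m)$ is a torsion group. For a universal $\alpha$
we put $[\widetilde{\pi_!1}]=[N,1,\alpha]$.
\end{definition}

The choice made in \cite[Subsec.~5.5]{SaSt1} satisfies the second condition,
while the first is easier to arrange. We prove \eqref{main} for every universal
trivialization.

\begin{remark}
In \cite[Subsec.~5.3]{SaSt1} the element is first introduced as the pullback of
a class of the ideal $C_0(BG_m\times(0,1),\End\gamma)$, and its identification
with $[N,1,\alpha]$ is left to the reader. For $n>1$ that description cannot be
taken literally. A class supported in the collar pairs trivially with operators
on closed components of $M$, whereas adding the component $\C P^1$ with the
operator $\overline\partial$ increases $\widetilde{\ind}\,D$ by $1$. The proof
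in \cite{SaSt1} works with $[N,1,\alpha]$ throughout, and this is the element
for which the formula holds.
\end{remark}

\textbf{4. Two analytic facts.} Let $B$ be a first-order self-adjoint elliptic
differential operator on a closed manifold, and let $B_s$ be a smooth family of
such operators. Put $\chi(x)=x(1+x^2)^{-1/2}$.
\begin{itemize}
\item[(F1)] $\Pi_+(B)$ and $\chi(B)$ are classical pseudodifferential operators
of order zero. Their principal symbols are the positive spectral projection of
$\sigma(B)$ and $\sigma(B)|\sigma(B)|^{-1}$, respectively \cite{See,APS1}.

\item[(F2)] Let $c>0$. Suppose that $\pm c$ are not eigenvalues of $B_s$ for
$s$ in an interval, and let $\nu(s)$ be the number of eigenvalues in $(-c,0)$,
counted with multiplicity. Then $\eta(B_s)+\nu(s)$ is smooth on this interval.
Its derivative is the integral of a density $\omega(B_s,\dot B_s)$, whose value
at a point depends only on the germs of $B_s$ and $\dot B_s$ at that point
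\cite[Sec.~2]{APS3}, \cite[Sec.~1.13]{Gil}.
\end{itemize}
Up to a constant factor, $\omega$ is the coefficient of $r^{-1/2}$ in the
expansion of the pointwise trace of $\dot B_se^{-rB_s^2}$ as $r\to0$. Only its
locality will be used.

\section{The invariant as an index}\label{s2}

\textbf{1. A local quantity.} For orthogonal pseudodifferential projections
$P_0$ and $P_1$ with the same principal symbol, consider the relative index
\[
\rind(P_0,P_1)=\ind(P_1:\im P_0\to\im P_1).
\]
By elliptic regularity it is the same in all Sobolev spaces. For first-order
self-adjoint elliptic differential operators $B_0,B_1$ on $X$ with the same
principal symbol, put
\[
\delta(B_0,B_1)=\eta(B_0)-\eta(B_1)-\rind(\Pi_+(B_0),\Pi_+(B_1)).
\]

\begin{lemma}\label{local}
One has $\delta(p^*B_0,p^*B_1)=|G|\,\delta(B_0,B_1)$.
\end{lemma}

\begin{proof}
Let $B_s=B_0+s(B_1-B_0)$. Near any given value of $s$, choose $c$ as in (F2).
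Since $B_1-B_0$ is bounded, the projection $\Pi_+(B_s+c)$ is norm continuous
there. Hence
\[
\rind(\Pi_+(B_0),\Pi_+(B_s))-\nu(s)=\rind(\Pi_+(B_0),\Pi_+(B_s+c))
\]
is locally constant. So $\delta(B_0,B_s)$ is locally equal to
$-\eta(B_s)-\nu(s)$ up to a constant. It vanishes at $s=0$, and (F2) gives
\[
\delta(B_0,B_1)=-\int_0^1ds\int_X\omega(B_s,\dot B_s).
\]
The same formula holds on $Z$, with the density $p^*\omega(B_s,\dot B_s)$.
\end{proof}

\textbf{2. Lifting a trivialization.} The flat bundle $p^*V$ is canonically
trivial. Thus the lift of a trivialization $\alpha:NV\to\C^k$ is a matrix
function $a:Z\to U(k)$. Let $C=p^*A_0\otimes1_{\C^k}$ and $\Pi=\Pi_+(C)$, and
consider the index of the Toeplitz operator with symbol $a$:
\[
w(\alpha)=\ind(\Pi a:\im\Pi\to\im\Pi)=\rind(\Pi,a^{-1}\Pi a).
\]

\begin{lemma}\label{null}
If $\alpha$ is universal, then $w(\alpha)=0$.
\end{lemma}

\begin{proof}
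The lift of $\alpha'$ is likewise a function $a':EG_m\to U(k)$, and $a$ is the
composition of $a'$ with the map $Z\to EG_m$ covering $f$. If $m\geq\dim X$,
this map is null-homotopic. Then so is $a$, and $w(\alpha)=0$.

Suppose instead that $f^*K^1(BG_m)$ is a torsion group. Translation by $g\in G$
multiplies $a'$ by a constant matrix, so that
$q^*q_![a']=\sum_gg^*[a']=|G|[a']$ in $K^1(EG_m)$. Hence
$|G|[a]=p^*f^*q_![a']$ has finite order. The Toeplitz index is a homomorphism
$K^1(Z)\to\Z$, and again $w(\alpha)=0$.
\end{proof}

\textbf{3. The boundary condition.} In sections of $E_0\otimes NV$ consider the
operators
\[
B_0=A_0\otimes1_{NV},\qquad B_1=\alpha^{-1}(A_0\otimes1_{\C^k})\alpha,
\]
the first of which is defined by the flat structure of $V$. They have the same
principal symbol. They are unitarily equivalent to $N$ copies of $A$ and to $k$
copies of $A_0$, respectively. We equip $ND$ with the boundary condition given
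by the projection
\begin{equation}\label{P}
P=\Pi_+(B_1)=\alpha^{-1}(\Pi_+(A_0)\otimes1_{\C^k})\alpha.
\end{equation}

\begin{proposition}\label{left}
For every trivialization $\alpha$, the problem $(ND,P)$ is Fredholm, and
\[
\ind(ND,P)=N\bigl(\ind(D,\Pi_+)+\eta(A)-n\eta(A_0)\bigr)
+\frac{w(\alpha)}{|G|}.
\]
\end{proposition}

\begin{proof}
By (F1), $P-P\Pi_+(B_0)$ has order $-1$. So $(ND,P)$ differs by a compact
operator from the composition of $(ND,\Pi_+(B_0))$ with $1\oplus P$. This gives
the Fredholm property and the Agranovich--Dynin formula
\begin{align*}
\ind(ND,P)&=N\ind(D,\Pi_+)+\rind(\Pi_+(B_0),P)\\
&=N\ind(D,\Pi_+)+N\eta(A)-k\eta(A_0)-\delta(B_0,B_1).
\end{align*}
On $Z$ we have $p^*B_0=C$ and $p^*B_1=a^{-1}Ca$. Conjugate operators have equal
$\eta$-invariants, so Lemma~\ref{local} yields
\[
|G|\,\delta(B_0,B_1)=\delta(C,a^{-1}Ca)=-\rind(\Pi,a^{-1}\Pi a)=-w(\alpha).
\qedhere
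\]
\end{proof}

\section{The index defect formula}\label{s3}

\textbf{1. A commutator lemma.} We write $\sim$ for equality modulo compact
operators. The following lemma is due to Baaj and Julg \cite{BaJu}.

\begin{lemma}\label{BJ}
Let $\sT_1,\sT_2$ be self-adjoint operators with compact resolvent. If a
bounded operator $b$ maps $\dom\sT_1$ into $\dom\sT_2$ and $\sT_2b-b\sT_1$ is
bounded, then $\chi(\sT_2)b\sim b\chi(\sT_1)$.
\end{lemma}

\begin{proof}
Put $R_j^\pm=(\sT_j\pm i\sqrt{1+\lambda^2})^{-1}$. On $\dom\sT_j$ we have
$\chi(\sT_j)=\frac1\pi\int_0^\infty(R_j^++R_j^-)\,d\lambda$. The operator
$R_2^\pm b-bR_1^\pm=-R_2^\pm(\sT_2b-b\sT_1)R_1^\pm$ is compact and has norm
$O((1+\lambda^2)^{-1})$. Its integral therefore converges in norm and is
compact.
\end{proof}

\textbf{2. Computation of the pairing.}

\begin{proposition}\label{right}
For every trivialization $\alpha$,
\[
\bigl\langle[\sigma(D)],[N,1,\alpha]\bigr\rangle=\frac1N\ind(ND,P)\in\Q/n\Z.
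\]
\end{proposition}

\begin{proof}
1) Let $T$ be the operator $ND$ in $L^2$ with domain
\[
\dom T=\{u\in H^1(M,NE):\ Pu|_{\partial M}=0\}.
\]
The map $u\mapsto Pu|_{\partial M}$ is onto $PH^{1/2}$. Hence $T$ is Fredholm
of index $\ind(ND,P)$ when its domain carries the $H^1$-norm. It follows that
this norm is equivalent to the graph norm, so $T$ is closed. Put
\[
U=T(1+T^*T)^{-1/2},\qquad
\sT=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},\qquad\text{so that}\quad
\chi(\sT)=\begin{pmatrix}0&U^*\\U&0\end{pmatrix}.
\]
The operator $(1+T^*T)^{-1/2}$ is an isomorphism of $L^2$ onto $\dom T$. Thus
$U$ is Fredholm, $\ind U=\ind(ND,P)$, and $1-U^*U=(1+T^*T)^{-1}$ is compact by
Rellich's lemma. A left parametrix of a Fredholm operator is also a right
parametrix, whence
\begin{equation}\label{unit}
U^*U\sim1,\qquad UU^*\sim1.
\end{equation}
In particular, $(1+\sT^2)^{-1}=1-\chi(\sT)^2$ is compact, and $\sT$ has compact
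resolvent.

2) We claim that $U$ and $U^*$ commute modulo compact operators with
\[
b=\cos s\theta\qquad\text{and}\qquad b=\sin s\theta\;\alpha^{-1}h\alpha,
\]
where $s\in[0,1]$ and $h$ is any constant $k\times k$ matrix. Indeed, $b$
preserves $H^1$. Its commutator with $ND$ is bounded, because on the base of
the collar $ND$ has the principal symbol $\sigma(D_0)\otimes1_{NV}$, which
commutes with $b$. By \eqref{P}, the boundary value of $b$ commutes with $P$,
so $b$ preserves $\dom T$. The operator $b^*$ has the same form. Taking
adjoints, we see that $b$ also preserves $\dom T^*$ and has a bounded
commutator with $T^*$. Lemma~\ref{BJ} with $\sT_1=\sT_2=\sT$ proves the claim.

3) Next we identify $U$ in the interior. By Assumption~\ref{as}, $ND$ and its
formal adjoint glue to an elliptic operator on the double of $M$. Let $\sT_2$
be the self-adjoint $2\times2$ matrix formed from this operator as in 1). Let
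$\psi$ be a smooth function, compactly supported in the interior of $M$, that
equals $1$ on the support of $\cos\theta$. By interior elliptic regularity,
Lemma~\ref{BJ} applies to $\sT_1=\sT$ and $b=\psi$. It gives
\[
\cos\theta\;\chi(\sT)\sim\cos\theta\;\chi(\sT_2)\,\psi.
\]
By (F1), $\cos\theta\,U$ and $\cos\theta\,U^*$ therefore differ by compact
operators from pseudodifferential operators with kernels compactly supported in
the interior and with symbols $\cos\theta\,\sigma\otimes1_{\C^N}$ and
$\cos\theta\,\sigma^{-1}\otimes1_{\C^N}$.

4) With $\tau$ as in \eqref{triple}, consider the norm continuous homotopy of
families over $\Mk$
\[
Q_s=\begin{pmatrix}
\cos s\theta\;U\otimes1_\varepsilon&\sin s\theta\;\tau^{-1}\\
-\sin s\theta\;\tau&\cos s\theta\;U^*
\end{pmatrix},\qquad s\in[0,1].
\]
At each point of $\Mk$, once the fiber of $\varepsilon$ is identified with
$\C$, the maps $\tau^{\pm1}$ have the form $\alpha^{-1}h\alpha$ with constant
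$h$. By 2) and \eqref{unit}, the matrix
\[
\begin{pmatrix}
\cos s\theta\;U^*\otimes1_\varepsilon&-\sin s\theta\;\tau^{-1}\\
\sin s\theta\;\tau&\cos s\theta\;U
\end{pmatrix}
\]
is a two-sided inverse of $Q_s$ modulo compact operators. So $Q_s$ is a
homotopy of Fredholm families. By 3), $Q_1$ is a compact perturbation of the
family with symbol \eqref{prod}, and its index is the pairing. At the other
end, $Q_0=(U\otimes1_\varepsilon)\oplus U^*$, and
\[
\ind Q_0=\ind U\cdot([\varepsilon]-1).
\]
Under \eqref{emb} this element becomes $\ind(ND,P)/N$.
\end{proof}

\textbf{3. The theorem.}

\begin{theorem}\label{thm}
Let $M$ be a compact manifold with an $n$-sheeted covering
$\pi:\partial M\to X$, and let $D$ satisfy Assumption~\ref{as}. Then
\[
\widetilde{\ind}\,D=\bigl\langle[\sigma(D)],[\widetilde{\pi_!1}]\bigr\rangle
\in\Q/n\Z\subset\R/n\Z.
\]
\end{theorem}

\begin{proof}
Let $\alpha$ be the universal trivialization in Definition~\ref{univ}. Then
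$w(\alpha)=0$ by Lemma~\ref{null}. By Propositions~\ref{left} and~\ref{right},
both sides equal $\ind(ND,P)/N$ modulo $n$.
\end{proof}

\begin{remark}
For regular $\pi$, this is the commutativity of the triangle in
\cite[Theorem~5.1]{SaSt1}. In that case the pairing can also be evaluated by an
embedding in $EG_m$ \cite[Theorem~3.2]{SaSt1}. That is a separate theorem,
which is neither used nor reproved here.
\end{remark}

\section{Applications}\label{s4}

\textbf{1.} The homotopy invariance of $\widetilde{\ind}\,D$
\cite[Proposition~4.1]{SaSt1} was not used above, and it follows from
Theorem~\ref{thm}. Taking $G=S_n$ and $m=\dim X$, we also see that
$\widetilde{\ind}\,D\in\frac1N\Z/n\Z$, where $N$ depends only on $n$ and
$\dim X$.

\textbf{2.} Propositions~\ref{left} and~\ref{right} give a formula for an
arbitrary trivialization, in which no classifying space occurs:
\[
\widetilde{\ind}\,D=\bigl\langle[\sigma(D)],[N,1,\alpha]\bigr\rangle
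-\frac{w(\alpha)}{N|G|}.
\]
The last term cannot be omitted in general.

\begin{example}
Let $X=\R/2\pi\Z$, $Z=\partial M=\R/2\pi n\Z$, and $A_0=-i\,d/dx$. Then
$\eta(A)=\eta(A_0)=1/2$. Write a function on $\partial M$ as
$u=n^{-1/2}\sum_{j=0}^{n-1}e^{ijx/n}u_j$, where the $u_j$ are functions on $X$.
The map $\alpha:u\mapsto(u_0,\dots,u_{n-1})$ is a trivialization with $N=1$,
and for it $P=\Pi_+$. The winding number of $\det a$ is $-n(n-1)/2$, so
$w(\alpha)=n(n-1)/2$. Proposition~\ref{left} becomes the identity
\[
0=\frac{1-n}2+\frac1n\cdot\frac{n(n-1)}2.
\]
The correction term is $(n-1)/2$, which is non-zero modulo $n$ for $n>1$.
\end{example}

\end{document}
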